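\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Kuratowski theorems for pseudosurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Embeddability of graphs in a surface is characterized by finitely many forbidden subdivisions. \v{S}ir\'a\v{n} and Gvozdjak showed in 1992 that this can fail for pseudosurfaces. We determine when it holds. The list of obstructions is finite whenever the constituent surfaces are attached to each other in a tree-like way. This covers every pseudosurface obtained from one connected surface by identifying points, although embeddability in such a space is usually not preserved by taking minors. The condition is also necessary, provided that no singular point is both a self-contact of one surface and a contact between two. Without this proviso the answer is shown to depend on more than the pattern of the identifications. An algorithm is given that decides finiteness for every pseudosurface and computes the list when it is finite.
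\end{abstract}

\end{frontmatter}

\section{Introduction}

By Kuratowski's theorem~\cite{kur}, a graph is planar unless it contains a subdivision of $K_5$ or $K_{3,3}$. We say that a space $X$ \emph{has a Kuratowski theorem} if the graphs embeddable in $X$ are characterized by a finite list of forbidden subdivisions. Every closed surface has one. This is due to Archdeacon and Huneke~\cite{ah} in the nonorientable case and to Robertson and Seymour~\cite{rs8} in general.

Much less is known about \emph{pseudosurfaces}, the spaces obtained from finitely many closed surfaces by identifying finitely many points (see~\cite[Section~5.7]{arch}). \v{S}ir\'a\v{n} and Gvozdjak~\cite{sg} proved that two spheres with two common points have no Kuratowski theorem. This left the problem of deciding which pseudosurfaces have one. Graph minor theory gives a positive answer when the class of embeddable graphs is minor-closed, but Knor~\cite{knor} showed that this is rare. It happens only for a pseudosurface with at most one singular point to which spheres are attached in a tree structure. Already a sphere with two pairs of points identified is not of this kind. As far as we know, finiteness has not been established for any pseudosurface outside Knor's class.

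In this paper we solve the problem. A singular point is a \emph{pinch} if one of the surfaces touches itself there, and a \emph{joint} if different surfaces meet there. A point that is both is \emph{mixed}. A \emph{ring} is a cyclic sequence of at least two surfaces, with consecutive ones meeting at distinct joints. Precise definitions are in Section~\ref{sc-prelim}. We prove that every pseudosurface without rings has a Kuratowski theorem (Corollary~\ref{cr-no-ring}). In particular, this holds for all pseudosurfaces in the older sense of the word, in which one starts from a single connected surface (see~\cite{dee} for the two conventions). Conversely, if some ring contains no pinch, then there is no Kuratowski theorem (Theorem~\ref{th-ring}). The result of \v{S}ir\'a\v{n} and Gvozdjak is the smallest case. Thus a pseudosurface without mixed points has a Kuratowski theorem if and only if it has no ring.

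In the remaining case, rings exist and each contains a mixed point. Here our answer is an algorithm and not a closed criterion (Theorem~\ref{th-decide}). No criterion that uses only the pattern of the identifications can cover this case: in Section~\ref{sc-mixed} we give a pseudosurface that loses its Kuratowski theorem when one of its spheres is replaced by a projective plane.

The finiteness proof follows a scheme known from minor-closed classes. One bounds the tree-width of the obstructions, as Thomassen~\cite{tho} did for surfaces. One then replaces a part of a large obstruction by a smaller equivalent part, as Lagergren and Arnborg did in~\cite{la}. A reduction to bounded width also underlies the algorithm of Colin de Verdi\`ere and Magnard~\cite{cm} for embedding graphs in 2-complexes. The second step requires contractions, which may destroy embeddability in a pseudosurface. We show that it is enough to contract paths that lie on cycles, have inner vertices of degree two, and end at nonsingular points. Such contractions are harmless when there is no ring. Our infinite families are twisted cyclic chains of tiles, a type of construction familiar from crossing-critical graphs~\cite{koc}.

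\section{Preliminaries}
\label{sc-prelim}

Graphs are finite and may have loops and parallel edges. A \emph{surface} is a closed connected 2-manifold. We refer to~\cite{mt} for standard facts about graphs on surfaces.

Let $\Sigma$ be the disjoint union of surfaces $\Sigma_1,\dots,\Sigma_c$. Choose finitely many disjoint finite subsets of $\Sigma$, each with at least two points, and identify each subset to a point. The resulting space $X$ is a \emph{pseudosurface}. Let $\pi\colon\Sigma\to X$ be the quotient map. The images of the chosen subsets are the \emph{singular points}, and all other points of $X$ are \emph{regular}. The preimages of a singular point are its \emph{sheets}. Throughout the paper, $s$ is the number of singular points and $\gamma=\gamma_1+\dots+\gamma_c$. Here $\gamma_i$ is the number of handles of $\Sigma_i$ if $\Sigma_i$ is orientable, and its number of crosscaps otherwise.

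A singular point is a \emph{pinch} if two of its sheets lie in the same surface, and a \emph{joint} if two of them lie in different surfaces. It is \emph{mixed} if it is both. The \emph{incidence graph} $I(X)$ is the bipartite multigraph whose nodes are the surfaces and the singular points. It has one edge for each sheet $a$, joining $\pi(a)$ to the surface that contains $a$. Thus the pinches are the singular points on cycles of length two. A \emph{ring} is a cycle of $I(X)$ of length at least four.

An \emph{embedding} of a graph $G$ in $X$ is a continuous injection, which we may take to be piecewise linear. Edges are allowed to pass through singular points. If we subdivide $G$ at such points, then $\pi^{-1}(G)$ is a graph embedded in $\Sigma$, called the \emph{lift} of $G$. Suppose that a subgraph of the subdivided graph has degree two at a singular point $p$. It \emph{switches} at $p$ if the lifts of its two edges end at different sheets of $p$.

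We shall modify embeddings by changing their lifts and then applying the following lemma.

\begin{lemma}
\label{lm-glue}
Let $H$ be a graph embedded in $\Sigma$. Let $\varphi$ assign distinct vertices of $H$ to some of the sheets, so that $a$ and $\varphi(a)$ always lie in the same surface. Identify $\varphi(a)$ with $\varphi(b)$ whenever $\pi(a)=\pi(b)$. Then the resulting graph embeds in $X$.
\end{lemma}

\begin{proof}
Extend $\varphi$ injectively by sending each remaining sheet to a point of its own surface that is not on $H$. The homeomorphisms of a surface act transitively on tuples of distinct points of any given length. So there is a homeomorphism $h$ of $\Sigma$ with $h(\varphi(a))=a$ for every sheet $a$, and $\pi\circ h$ induces the embedding.
\end{proof}

\begin{lemma}
\label{lm-basic}
The following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $H$ be embedded in $\Sigma$ or in $X$, and let $K$ be a planar graph that meets $H$ in at most one vertex. Then the embedding extends to $H\cup K$. If $K$ is disjoint from $H$, it can be placed in any of the surfaces.
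\item Among disjoint graphs embedded in $\Sigma$, at most $\gamma$ have a regular neighborhood of positive genus. In particular, at most $\gamma$ are nonplanar.
\item Among disjoint graphs embedded in $X$, all but at most $\gamma+s$ avoid the singular points and have a regular neighborhood of genus zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), draw $K$ in a small disk that meets $H$ only in the common vertex, if there is one. For (ii), choose the neighborhoods disjoint, and recall that the Euler genera of disjoint subsurfaces of $\Sigma_i$ add up to at most the Euler genus of $\Sigma_i$. Part (iii) follows from (ii).
\end{proof}

An \emph{obstruction} for $X$ is a graph $G$ of minimum degree at least three that does not embed in $X$, while $G-e$ embeds for every edge $e$. By Lemma~\ref{lm-basic}(i), a minimal non-embeddable graph has no vertex of degree at most one and no planar component. Hence every non-embeddable graph contains a subdivision of an obstruction. It follows that $X$ has a Kuratowski theorem if and only if it has finitely many obstructions.

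\section{Equivalent parts}

A \emph{graph with $k$ terminals} is a graph together with a sequence of $k$ distinct vertices. For two such graphs, $G\oplus H$ is obtained from their disjoint union by identifying corresponding terminals. We call $G_1$ and $G_2$ \emph{equivalent} if, for every $H$, either both or neither of $G_1\oplus H$ and $G_2\oplus H$ embed in $X$.

To see that there are finitely many equivalence classes, we use monadic second-order logic with quantification over vertices, edges, and sets of these (MSO).

\begin{theorem}[Courcelle~\cite{cou}; see also~\cite{ce}]
\label{th-courcelle}
Let $\psi$ be an MSO sentence and let $k\ge0$. The graphs with $k$ terminals can be partitioned into finitely many classes so that the truth of $\psi$ in $G\oplus H$ depends only on $H$ and on the class of $G$.
\end{theorem}

An embedding in $X$ is \emph{proper} if no singular point lies in the interior of an edge. Let $G^\circ$ be the simple graph obtained from $G$ by subdividing each edge $s+2$ times. Then $G$ embeds in $X$ if and only if $G^\circ$ has a proper embedding.

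\begin{lemma}
\label{lm-mso}
There is an MSO sentence, computable from $X$, that holds in a simple graph $J$ if and only if $J$ has a proper embedding in $X$.
\end{lemma}

\begin{proof}
Consider the following choices:
\begin{enumerate}[label=\rm(\alph*)]
\item distinct vertices $v_p$ for some of the singular points $p$;
\item a surface for each edge, such that edges meeting at a vertex not chosen in (a) get the same surface;
\item for each edge incident with $v_p$, a sheet of $p$ in the surface of that edge.
\end{enumerate}
Split each $v_p$ into one vertex per sheet according to (c), and let $J_i$ be the graph formed by the edges assigned to $\Sigma_i$. Then $J$ has a proper embedding if and only if, for some choice, each $J_i$ embeds in $\Sigma_i$. One direction follows by taking the lift, and the other from the construction in Lemma~\ref{lm-glue}.

The choices are described by a bounded number of vertices and edge sets. With these as parameters, $J_i$ is obtained from $J$ by an MSO transduction, so MSO properties of $J_i$ translate effectively into MSO properties of $J$ and the parameters~\cite{ce}. Finally, embeddability in $\Sigma_i$ is an MSO property. It is described by a finite list of excluded minors~\cite{rs8}, and this list can be computed~\cite{agk}.
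\end{proof}

Since $(G\oplus H)^\circ=G^\circ\oplus H^\circ$, Theorem~\ref{th-courcelle} and Lemma~\ref{lm-mso} give the following.

\begin{corollary}
\label{cr-index}
For each $k$, there are finitely many equivalence classes of graphs with $k$ terminals.
\end{corollary}

\section{Threads and strings}

Let $G$ be embedded in $X$. A \emph{thread} is a path of positive length whose inner vertices have degree two in $G$ and whose ends are regular points. A singular point on a thread is not used by any other part of $G$. If the thread switches at $t$ points, then $t\le s$, and its lift consists of $t+1$ disjoint paths and possibly some isolated vertices.

\begin{lemma}
\label{lm-contract}
Let $Q_1,\dots,Q_k$ be disjoint threads of $G$. Suppose that each $Q_j$ either does not switch, or contains a singular point $p_j$ with two distinct sheets that lie, respectively, in the surfaces of the two ends of $Q_j$. Then the graph obtained by contracting each $Q_j$ to a vertex embeds in $X$.
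\end{lemma}

\begin{proof}
We modify the lift of $G$. If $Q_j$ does not switch, it lifts to a path, which we contract within its surface. Otherwise, we delete the preimage of the interior of $Q_j$ and assign the ends of $Q_j$ to the two sheets of $p_j$. The sheets of singular points outside the threads keep their vertices. Now apply Lemma~\ref{lm-glue}.
\end{proof}

We say that $X$ has the \emph{thread property} if the following holds for every graph $G$ embedded in $X$. Whenever $Q_1,\dots,Q_k$ are disjoint threads, each contained in a cycle of $G$, contracting all of them gives a graph that embeds in $X$.

\begin{lemma}
\label{lm-thread}
A pseudosurface without rings has the thread property.
\end{lemma}

\begin{proof}
Suppose that a thread $Q$ switches at $p$ and lies on a cycle $C$. The sheets used at the switches of $C$ form a closed trail in $I(X)$ that visits each singular point at most once. This trail decomposes into cycles of $I(X)$, all of length two. So, at every switch of $C$, the two sheets lie in the same surface. It follows that all edges of $C$ lift to one surface. This surface contains both ends of $Q$ and two sheets of $p$, and Lemma~\ref{lm-contract} applies.
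\end{proof}

Threads that lie on no cycle will arise only from the following configuration. A \emph{string of length $m$} in a graph $G$ consists of distinct vertices $v_0,\dots,v_m$ and edge-disjoint connected subgraphs $K_1,\dots,K_m$ such that:
\begin{enumerate}[label=\rm(S\arabic*)]
\item $K_i$ contains $v_{i-1}$ and $v_i$;
\item $K_i$ and $K_{i+1}$ meet only in $v_i$, and $K_i\cap K_j=\emptyset$ if $j>i+1$;
\item no vertex of $K_1\cup\dots\cup K_m$ other than $v_0$ and $v_m$ is incident with an edge outside this union.
\end{enumerate}
For $a<b$, we write $K[a,b]=K_{a+1}\cup\dots\cup K_b$.

\begin{lemma}
\label{lm-string}
For every pseudosurface $X$, the strings in obstructions for $X$ have bounded length.
\end{lemma}

\begin{proof}
Suppose that an obstruction $G$ has a very long string. Since $G$ embeds after one edge is deleted, Lemma~\ref{lm-basic}(iii) shows that at most $2(\gamma+s)+1$ of the graphs $K_i$ are nonplanar. Passing to a substring, we may assume that all of them are planar. Then so is every $K[a,b]$.

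Regard $K[0,i]$ as a graph with terminals $v_0,v_i$. By Corollary~\ref{cr-index}, there are positive indices $i_1<\dots<i_{2s+2}$, any two differing by at least $s+2$, for which these graphs are equivalent. Let $P$ be a path through the string from $v_0$ to $v_m$. Choose $h$ with $i_{s+1}<h<i_{s+2}$. Since $v_h$ has degree at least three, it is incident with an edge $e$ not on $P$. Embed $G-e$ in $X$. There is an index $a$ among $i_1,\dots,i_{s+1}$ and an index $b$ among $i_{s+2},\dots,i_{2s+2}$ such that $v_a$ and $v_b$ are regular points.

Let $G'$ be obtained from $G$ by replacing $K[a,b]$ with the subpath $Q$ of $P$ from $v_a$ to $v_b$. Then $G'\subseteq G-e$, and $Q$ is a thread of $G'$. Contracting $Q$ gives the graph obtained from $G$ by replacing $K[0,b]$ with the equivalent graph $K[0,a]$. This graph does not embed in $X$. By Lemma~\ref{lm-contract}, $Q$ must switch.

Let $Q$ switch at $p_1,\dots,p_t$ in this order, where $1\le t\le s$, and let $Q^0,\dots,Q^t$ be the paths of its lift. Delete the preimage of the interior of $Q$ from the lift of $G'$. Take disjoint copies of the planar graphs
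\[
K_{a+1},\ \dots,\ K_{a+t},\ K[a+t,b].
\]
By Lemma~\ref{lm-basic}(i), we can add them in the surfaces of $Q^0,\dots,Q^t$, respectively, attaching the first at $v_a$ and the last at $v_b$. For $j=1,\dots,t$, assign the two copies of $v_{a+j}$ to the two sheets of $p_j$ used by $Q$. The sheets of singular points outside $Q$ keep their vertices. Lemma~\ref{lm-glue} now gives an embedding of $G$, a contradiction.
\end{proof}

\section{Tree-width of obstructions}

The next lemma is known (see~\cite{tho,grs}). We include a proof, since we need the bound to be computable.

\begin{lemma}
\label{lm-nest}
Given a surface $S$ and integers $m,r$, one can compute $w_0$ with the following property. If $H$ is a graph of tree-width at least $w_0$ embedded in $S$, and $Z$ is a set of at most $r$ points of $S$, then $H$ has $m$ disjoint cycles that bound nested closed disks disjoint from $Z$.
\end{lemma}

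\begin{proof}
By the grid theorem~\cite{rs5}, whose bound is computable, we may assume that $H$ contains a subdivided wall $W$ of any prescribed size. Call a brick of $W$ \emph{good} if it bounds a closed disk that avoids $Z$ and has no point of $W$ in its interior. Call it \emph{bad} otherwise.

Take $t$ bad bricks that are far enough from each other and from the perimeter to be disjoint and to leave the rest of $W$ connected. Cut $S$ along them. The rest of $W$ lies in one region $R$, and each chosen brick borders $R$. We count contributions to the Euler genus $g$ of $S$. A brick that borders no other region contributes at least one. Another region, with $b$ boundary bricks and Euler genus $h$, contributes $h+2(b-1)$. This is at least $b$ unless the region is a disk. The closures of these disks are disjoint, and each contains a point of $Z$ because its brick is bad. Hence $t\le g+r$.

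It follows that only $O(g+r)$ bricks away from the perimeter are bad. So a large subwall has only good bricks. Their disks are distinct faces of $W$, and they fit together as in the plane drawing of the subwall. Its concentric layers are the required cycles.
\end{proof}

\begin{lemma}
\label{lm-width}
For every pseudosurface $X$, one can compute a number $w$ such that every obstruction for $X$ has tree-width at most $w$.
\end{lemma}

\begin{proof}
Let $G$ be an obstruction and let $e\in E(G)$. Embed $G-e$ in $X$. The tree-width of $G$ exceeds that of the lift of $G-e$ by at most $s+1$. Put $m=\gamma+s+2$, and let $Z$ consist of all sheets and of the preimages of the ends of $e$. If the tree-width of $G$ is large, Lemma~\ref{lm-nest} gives disjoint cycles $C_1,\dots,C_{2m}$ of $G-e$ bounding disks $D_1\subset\dots\subset D_{2m}$ in $X$. These disks contain no singular point and no end of $e$.

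For $j=2,\dots,m$, choose a cycle $A_j$ of $G-e$ that bounds a disk $\Delta_j$ with
\[
D_{2j-1}\subseteq\Delta_j\subseteq\operatorname{int}D_{2j},
\]
and with $\Delta_j$ maximal. Let $R_j$ be the subgraph drawn in $D_{2j}\setminus\operatorname{int}\Delta_j$. The graphs $R_j$ are pairwise disjoint.

We claim that the point set $R_j\setminus A_j$ is connected. Otherwise, let $K$ be the closure of a component that does not contain $C_{2j}$. If $K$ meets $A_j$ in two vertices, a path in $K$ can be used to enlarge $\Delta_j$. If not, $K$ is a planar subgraph that has an edge and meets the rest of $G$ in at most one vertex. By Lemma~\ref{lm-basic}(i), an obstruction has no such subgraph. This proves the claim.

Let $f$ be an edge of $C_1$, and consider a second embedding, this time of $G-f$. By Lemma~\ref{lm-basic}(iii), some $R_j$ avoids the singular points and has a regular neighborhood of genus zero in this embedding. The cycle $A_j$ is then two-sided and separates its component of the neighborhood. By the claim, all edges of $R_j$ that leave $A_j$ do so on the same side.

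Let $G'$ be obtained from $G$ by deleting everything that the first embedding places in $\operatorname{int}\Delta_j$. Then $G'\subseteq G-f$, and every edge of $G'$ incident with $A_j$ belongs to $R_j$. So, in the second embedding of $G'$, there is an empty collar along one side of $A_j$. Pass to the lift, cut $\Sigma$ along the middle of the collar, and cap the two boundary curves with disks. Now $A_j$ bounds an empty disk, into which we copy the drawing in $\Delta_j$. Joining a face inside this disk to the other cap by a suitable tube restores $\Sigma$. By Lemma~\ref{lm-glue}, $G$ embeds in $X$, a contradiction.
\end{proof}

\section{Pseudosurfaces without rings}

For $F\subseteq E(G)$, let $\partial F$ be the set of vertices incident both with an edge in $F$ and with an edge outside $F$. The function $|\partial F|$ is symmetric and submodular. A \emph{branch-decomposition} of $G$ is a tree with inner nodes of degree three whose leaves are the edges of $G$. Each edge of the tree \emph{displays} two complementary subsets of $E(G)$, and its \emph{width} is $|\partial F|$ for either subset $F$. The \emph{branch-width} of $G$ is the least possible maximum width. It exceeds the tree-width by at most one.

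A branch-decomposition is \emph{linked} if, whenever two of its edges display sets $F_1\subseteq F_2$, the least width on the path joining these edges (ends included) equals $\min\{|\partial F| : F_1\subseteq F\subseteq F_2\}$. The following result holds for all integer-valued symmetric submodular functions. We state it for graphs.

\begin{theorem}[Geelen, Gerards and Whittle~\cite{ggw}]
\label{th-linked}
A graph of branch-width $b$ has a linked branch-decomposition in which all widths are at most $b$.
\end{theorem}

\begin{lemma}
\label{lm-chain}
Let $w$ and $N$ be given, and let $G$ be a graph of tree-width at most $w$ with sufficiently many edges. Then there are $k\le w+1$ and sets $E_1\subsetneq\dots\subsetneq E_N\subseteq E(G)$ such that $|\partial E_i|=k$ for all $i$, and there are $k$ disjoint paths from $\partial E_1$ to $\partial E_N$ with all edges in $E_N\setminus E_1$.
\end{lemma}

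\begin{proof}
The decomposition of Theorem~\ref{th-linked} contains a long path, whose edges display a strictly increasing chain of sets. A sufficiently long sequence in $\{0,\dots,w+1\}$ has $N$ equal terms with no smaller term between them. Indeed, if the least value occurs fewer than $N$ times, we can pass to a long interval that avoids it and use induction. This gives $k$ and the sets $E_i$. If fewer than $k$ vertices met all paths from $\partial E_1$ to $\partial E_N$ with edges in $E_N\setminus E_1$, they would contain $\partial F$ for some $F$ with $E_1\subseteq F\subseteq E_N$. Linkedness excludes this, so Menger's theorem gives the paths.
\end{proof}

\begin{theorem}
\label{th-finite}
A pseudosurface with the thread property has finitely many obstructions.
\end{theorem}

\begin{proof}
Suppose that there are obstructions with arbitrarily many edges. By Lemmas~\ref{lm-width} and~\ref{lm-chain}, there is an obstruction $G$ with sets $E_1,\dots,E_N$ and paths $P_1,\dots,P_k$ as in Lemma~\ref{lm-chain}, where $k\le w+1$ and $N$ is as large as we wish.

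Every $P_j$ meets $\partial E_i$. As $|\partial E_i|=k$, it does so in exactly one vertex $x_{i,j}$. The edges of $P_j$ before $x_{i,j}$ are in $E_i$, and those after it are not. Let $G_i$ be the subgraph formed by $E_i$, with terminals $x_{i,1},\dots,x_{i,k}$. For $a<b$, let $M_{a,b}$ be the subgraph formed by $E_b\setminus E_a$ together with the vertices in $\partial E_a\cup\partial E_b$. It contains the segment of each $P_j$ from $x_{a,j}$ to $x_{b,j}$.

By Corollary~\ref{cr-index} and Ramsey's theorem, we may pass to a subsequence, still as long as we wish, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item All graphs $G_i$ are equivalent.
\item For each $j$, the vertices $x_{1,j},\dots,x_{N,j}$ are all equal or all distinct. In the second case we say that $j$ is \emph{moving}.
\item For $j\ne j'$, the segments of $P_j$ and $P_{j'}$ lie in the same component of $M_{a,b}$ either for all $a<b$ or for no $a<b$. In the first case we say that $j$ and $j'$ are \emph{partners}.
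\end{enumerate}

Let $G_{a,b}$ be obtained from $G$ by replacing the part $G_b$ with $G_a$. By (a), $G_{a,b}$ does not embed in $X$. If no index were moving, $G_{1,2}$ would be a proper subgraph of $G$. So some index is moving.

If $j$ is moving and $1<i<N$, then $x_{i,j}$ belongs to $\partial E_i$ but to neither $\partial E_{i-1}$ nor $\partial E_{i+1}$. Therefore
\begin{equation}
\label{eq-local}
\text{all edges incident with $x_{i,j}$ belong to $E_{i+1}\setminus E_{i-1}$.}
\end{equation}

Suppose that a moving index $j$ has no partner. Let $K_i$ be the component of $M_{i,i+1}$ that contains the segment of $P_j$. Its only vertices in $\partial E_i\cup\partial E_{i+1}$ are $x_{i,j}$ and $x_{i+1,j}$, so no other vertex of $K_i$ is incident with an edge outside $K_i$. Together with (b) and~\eqref{eq-local}, this shows that $K_1,\dots,K_{N-1}$ form a string. For large $N$, this contradicts Lemma~\ref{lm-string}. Hence every moving index has a partner.

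We may assume that $N\ge 2s+5$. Fix a moving index $j_0$. The vertex $x_{s+3,j_0}$ has degree at least three, so it is incident with an edge $e$ that lies on none of the paths. By~\eqref{eq-local}, $e\in E_{s+4}\setminus E_{s+2}$. Embed $G-e$ in $X$. The vertices $x_{i,j}$ with $j$ moving are all distinct. We can thus choose
\[
a\in\{2,\dots,s+2\}\qquad\text{and}\qquad b\in\{s+4,\dots,2s+4\}
\]
so that $x_{a,j}$ and $x_{b,j}$ are regular points for every moving $j$.

Let $Q_j$ be the segment of $P_j$ from $x_{a,j}$ to $x_{b,j}$. Let $G'$ be the subgraph formed by $E_a$, by $E(G)\setminus E_b$, and by $Q_1,\dots,Q_k$. Then $G'\subseteq G-e$, and the paths $Q_j$ with $j$ moving are disjoint threads of $G'$. Each of them lies on a cycle of $G'$. To see this, let $j'$ be a partner of $j$. There is a path from $x_{a,j}$ to $x_{a,j'}$ in $M_{1,a}$ and a path from $x_{b,j'}$ to $x_{b,j}$ in $M_{b,N}$. Together with $Q_{j'}$, they connect the ends of $Q_j$ without using its interior.

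By the thread property, contracting these threads gives a graph that embeds in $X$. That graph is $G_{a,b}$, a contradiction.
\end{proof}

Lemma~\ref{lm-thread} and Theorem~\ref{th-finite} yield our first main result.

\begin{corollary}
\label{cr-no-ring}
Every pseudosurface without rings has a Kuratowski theorem. In particular, so does every space obtained from a connected closed surface by identifying finitely many points.
\end{corollary}

\section{Pseudosurfaces with rings}
\label{sc-rings}

A \emph{tile} consists of an $r\times r$ grid and four further vertices, its \emph{corners}, one for each side of the grid. Each corner is adjacent to all vertices of its side. A tile can be drawn in a square whose vertices are the four corners. For $n\ge3$, let $L(n,r)$ be the union of tiles $T_1,\dots,T_n$, where $T_i$ has corners $x_{i-1},y_{i-1},y_i,x_i$ in this cyclic order, and where $x_n=y_0$ and $y_n=x_0$. No other vertices are identified. The $n$ squares form a M\"obius band, so $L(n,r)$ embeds in the projective plane.

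\begin{lemma}
\label{lm-small}
For $1\le i<n$, the graph $L(n,r)-x_i$ has a plane embedding in which all unit squares of the grids are faces. Consequently, a subgraph of $L(n,r)$ with fewer than $n-1$ vertices of degree at least three can be made planar by deleting at most one edge.
\end{lemma}

\begin{proof}
Cut the band along the side $x_iy_i$. This gives a disk with two copies of $y_i$ on its boundary, and they can be identified outside the disk. In a subgraph as in the statement, some $x_i$ with $1\le i<n$ is absent or has degree at most two. After deleting at most one edge it has degree at most one, and the graph is planar.
\end{proof}

Suppose that $r\ge s+3$ and that $L(n,r)$ is embedded in $X$. Extend each row and column of each grid by its two edges to the corners, leaving out the corners themselves. Call the row or column \emph{clean} if this extension contains no singular point. Each tile has at least three clean rows and three clean columns. The union of its clean rows and columns is connected, so it lifts to a single surface. We call this surface the \emph{home} of the tile.

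In each tile, choose three clean rows and three clean columns. The outer ones determine a rectangular cycle. The middle ones contain four disjoint paths from this cycle to the corners, in the cyclic order of the corners. The union of these cycles and paths over all tiles is the \emph{skeleton}. It is a subdivision of the M\"obius ladder with $2n$ rungs, so it is nonplanar. It can meet singular points only at corners, where it has degree two.

\begin{lemma}
\label{lm-types}
If $r\ge s+3$, every embedding of $L(n,r)$ in $X$ satisfies one of the following.
\begin{enumerate}[label=\rm(\roman*)]
\item All tiles have the same home, and the skeleton lifts to a nonplanar graph in that surface.
\item All tiles have the same home, and some corner is a pinch with two sheets in that surface.
\item Four distinct corners are singular points, and they form two pairs, each lying on a cycle of length four in $I(X)$.
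\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all tiles have the same home. Then (i) holds if the skeleton does not switch, and (ii) holds if it does. Otherwise, the home changes at least twice in the cyclic sequence of tiles. At each change, both common corners of the two tiles have sheets in both homes. This gives (iii).
\end{proof}

\begin{theorem}
\label{th-ring}
If $X$ has a ring that contains no pinch, then $X$ has infinitely many obstructions.
\end{theorem}

\begin{proof}
Let $\nu$ be the number of pinches. Let $\tau$ be the largest number of cycles in $I(X)$, length two allowed, no two of which share a singular point. Each pinch lies on a cycle of length two, so the hypothesis gives $\tau>\nu$. Let $G_n$ be the disjoint union of $\gamma+\tau$ copies of $L(n,s+3)$.

Suppose that $G_n$ embeds in $X$. Assign to each copy one outcome of Lemma~\ref{lm-types} that it satisfies, and let $n_1,n_2,n_3$ count the copies with outcomes (i), (ii), (iii). Lemma~\ref{lm-basic}(ii) gives $n_1\le\gamma$, and hence $n_2+n_3\ge\tau$. Different copies use different singular points, so $n_2+2n_3\le\tau$ and $n_2\le\nu$. It follows that $n_3=0$ and $\tau=n_2\le\nu$, a contradiction. Thus $G_n$ contains a subdivision of an obstruction.

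We show next that every subgraph $H$ of $G_n$ with fewer than $n-1$ vertices of degree at least three embeds in $X$. The graph $H$ has $\gamma+\tau$ parts, one in each copy. Every part embeds in the projective plane and, by Lemma~\ref{lm-small}, also in the torus. So $\gamma$ of the parts can be embedded disjointly in $\Sigma$, one for each handle or crosscap. Match the other parts with $\tau$ cycles of $I(X)$ that have no common singular points.

A planar part can be added anywhere. Consider a nonplanar part $K$, and let $S_1,p_1,\dots,S_m,p_m$ be the surfaces and singular points of its cycle, where $m\ge1$. Choose an edge $e$ such that $K-e$ is planar. Subdivide $e$ with $m$ vertices and cut the graph at each of them. We obtain $m-1$ isolated edges and a planar graph consisting of $K-e$ and two pendant edges. Place the planar graph in $S_1$ and the isolated edges, in order, in $S_2,\dots,S_m$. Assign the two copies of the $j$th subdividing vertex to the two sheets of $p_j$ on the cycle. Once this has been done for all such parts, Lemma~\ref{lm-glue} shows that $H$ embeds.

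Therefore the obstruction found in $G_n$ has at least $n-1$ vertices. Since $n$ is arbitrary, the proof is complete.
\end{proof}

Every singular point of a ring is a joint, so a pinch on a ring is mixed. Corollary~\ref{cr-no-ring} and Theorem~\ref{th-ring} now give the following classification.

\begin{corollary}
\label{cr-classification}
A pseudosurface without mixed points has a Kuratowski theorem if and only if it has no ring.
\end{corollary}

This applies, for example, when every singular point has exactly two sheets. The singular points are then the edges of a multigraph on the set of surfaces, and $X$ has a Kuratowski theorem precisely when every cycle of this multigraph is a loop.

\section{Mixed points}
\label{sc-mixed}

It remains to consider pseudosurfaces that have rings, each of which contains a pinch. We first show that the incidence graph does not determine the answer in this case. For a surface $S$, let $X(S)$ be formed from $S$ and a sphere $S'$ with two singular points $p$ and $q$. The point $p$ has one sheet in $S$ and two in $S'$. The point $q$ has one sheet in each surface.

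\begin{theorem}
\label{th-example}
The pseudosurface $X(S)$ has finitely many obstructions if $S$ is the sphere, and infinitely many if $S$ is the projective plane.
\end{theorem}

\begin{proof}
Let $S$ be the sphere. By Theorem~\ref{th-finite}, it suffices to verify the thread property. If each of the given threads switches at most once, Lemma~\ref{lm-contract} applies. Otherwise, one thread $Q$ contains both $p$ and $q$. After the interior of $Q$ is deleted, the graph avoids the singular points and is therefore planar. Contract the other threads and draw the result in $S'$. Assign the ends of $Q$ to the two sheets of $p$ in $S'$, and apply Lemma~\ref{lm-glue}.

Now let $S$ be the projective plane. Take two copies $L$ and $L'$ of $L(n,6)$ and choose a tile in each. Join the central unit squares of the two grids by a matching of four edges that respects their cyclic orders. Call the resulting graph $G_n$.

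Suppose that $G_n$ embeds in $X(S)$. As $s=2$, outcome (iii) of Lemma~\ref{lm-types} is impossible. So all tiles of $L$ have one home, and so do all tiles of $L'$. Extend each matching edge at both ends along the half-column of three vertices that starts there. This gives four disjoint paths, and one of them avoids $p$ and $q$. It meets three rows of each chosen tile, and hence a clean row of each. Thus $L$ and $L'$ have the same home. If the home is $S$, both copies satisfy (i), and the projective plane contains two disjoint nonplanar graphs. If it is $S'$, both satisfy (ii), and both contain $p$. Neither is possible, so $G_n$ does not embed.

Let $H$ be a subgraph of $G_n$ with fewer than $n-1$ vertices of degree at least three. Some corner $x_i$ of $L'$, with $1\le i<n$, is absent from $H$ or has degree at most two in $H$. The graph $G_n-x_i$ embeds in $S$: draw $L$ in the projective plane, draw $L'-x_i$ in a sphere as in Lemma~\ref{lm-small}, and join the two central squares by a tube that carries the matching. Hence $H$ embeds in $S$ after at most one edge is deleted. As in the proof of Theorem~\ref{th-ring}, this edge can be added along the ring $S,p,S',q$. So $H$ embeds in $X(S)$, and $G_n$ contains a subdivision of an obstruction with at least $n-1$ vertices.
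\end{proof}

To decide the general case, we use the following consequence of the filtering and semilinearity theorems for graph grammars.

\begin{theorem}[Courcelle; see~\cite{ce}]
\label{th-semilinear}
Given an MSO sentence $\psi$ and an integer $w$, the set of orders of the graphs of tree-width at most $w$ that satisfy $\psi$ is ultimately periodic, and a finite description of it can be computed.
\end{theorem}

In the last theorem, a pseudosurface is specified by its incidence graph and the homeomorphism types of its surfaces.

\begin{theorem}
\label{th-decide}
There is an algorithm that decides whether a given pseudosurface has a Kuratowski theorem and, if it does, lists all obstructions.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the set of graphs $G^\circ$, where $G$ is an obstruction. A simple graph $J$ belongs to $\mathcal O$ if and only if the following hold.
\begin{enumerate}[label=\rm(\roman*)]
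\item $J=G^\circ$ for some graph $G$ of minimum degree at least three.
\item $J$ has no proper embedding in $X$.
\item $J-f$ has a proper embedding in $X$ for every edge $f$.
\end{enumerate}
Here we use that $J-f$ consists of $(G-e)^\circ$ and at most two pendant paths, where $e$ is the edge of $G$ that contains $f$. Condition (i) concerns only degrees and paths of bounded length, so it is first-order. By Lemma~\ref{lm-mso}, we can therefore compute an MSO sentence that defines $\mathcal O$. The graphs in $\mathcal O$ have tree-width at most $\max\{w,2\}$, where $w$ is computed as in Lemma~\ref{lm-width}.

By Theorem~\ref{th-semilinear}, we can decide whether the orders of these graphs are bounded, and compute a bound if they are. Since the graphs are simple, their orders are bounded if and only if $\mathcal O$ is finite. In that case we find $\mathcal O$ by evaluating the sentence on all simple graphs up to the bound.
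\end{proof}

\end{document}
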